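\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Torus knots, Turaev genus and spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turaev genus measures how far a knot is from being alternating. It is hard to bound from below, and its value on torus knots is unknown in general. Jin, Lowrance, Polston and Zheng asked whether a full twist on $p$ strands always raises the Turaev genus of a torus knot by $\lfloor (p-1)^2/4\rfloor$, as knot Floer homology suggests. We show that the answer is negative for every odd $p\geq 5$. Starting from a determination of the boundary slopes and first Betti numbers of all spanning surfaces of a torus knot, we obtain a lower bound for the Turaev genus of $T(p,q)$, with $p$ and $q$ odd, which improves the predicted value by half the number of even terms in the multiplicity sequence. The improvement exceeds any given constant for almost all such knots. Moreover, the new bound is sharp for an infinite family: the Turaev genus of $T(5,10k+7)$ is $8k+5$.
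\end{abstract}

\maketitle

\section{Introduction}

The Turaev surface of a knot diagram $D$ was introduced by Turaev \cite{Turaev} in his proof of Tait's conjecture on alternating diagrams. It is a closed orientable surface, built from the two extreme Kauffman states of $D$, on which the knot has an alternating projection. The \emph{Turaev genus} $g_T(K)$ of a knot $K$ is the least genus of these surfaces over all diagrams of $K$, and it vanishes exactly for alternating knots \cite{DFKLS}.

This invariant controls several others: it bounds the width of Khovanov homology \cite{CKS} and of knot Floer homology \cite{LowranceHFK}, as well as the differences between the signature and the concordance invariants $-2\tau$ and $-s$ \cite{DL}. These inequalities are also the main tools available to compute it. See \cite{CK} for a survey.

Here we are concerned with the torus knots $T(p,q)$. Their Turaev genus is known on three strands \cite{AK,Lowrance3}. Jin, Lowrance, Polston and Zheng \cite{JLPZ} computed it for all four-strand torus knots and for $T(5,5k+1)$ and $T(6,6k+1)$, and they determined it up to an error of one for the remaining five-strand torus knots. All the exact values agree with the lower bound given by knot Floer homology. This led them to ask \cite[Question 1.5]{JLPZ} whether
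\begin{equation}\label{eq:question}
g_T(T(p,q))-g_T(T(p,q-p))=\left\lfloor \frac{(p-1)^2}{4}\right\rfloor
\end{equation}
for all coprime integers $0<p<q$.

An affirmative answer would give the Turaev genus of every torus knot. Starting from $(p,q)$, repeatedly subtract the smaller entry from the larger one until reaching $(1,1)$. The smaller entries $m_0,\dots,m_L$ of the successive pairs form the \emph{multiplicity sequence} of $(p,q)$, and \eqref{eq:question} amounts to saying that $g_T(T(p,q))$ equals
\[
w(p,q)=\sum_{j=0}^{L}\left\lfloor \frac{(m_j-1)^2}{4}\right\rfloor .
\]
By the recursion of Feller and Krcatovich \cite{FK}, this number is the value of $\tau+\Upsilon(1)$ on $T(p,q)$. It is also the value conjectured in \cite{JLPZ} for the knot Floer width minus one, and proved there when $p\leq 6$ or $q\equiv\pm1 \pmod p$.

Our main theorem shows that a further term is needed.

\begin{theorem}\label{th:main}
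Let $p,q\geq 3$ be odd coprime integers, and let $J(p,q)$ be the number of even terms in the multiplicity sequence of $(p,q)$. Then
\[
g_T(T(p,q))\geq w(p,q)+\left\lfloor \frac{J(p,q)}{2}\right\rfloor .
\]
\end{theorem}

Some values are listed in Table~\ref{tab:values}, whose last column is explained below. The theorem answers the question of \cite{JLPZ} in the negative, and it shows that the failure is typical among odd parameters.

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $k\geq 0$ we have $g_T(T(5,10k+7))=8k+5$, whereas $w(5,10k+7)=8k+4$.
\item[(ii)] For every odd $p\geq 5$ and $q=p+2$, the left-hand side of \eqref{eq:question} exceeds the right-hand side by at least $\lfloor (p-1)/4\rfloor$.
\item[(iii)] Fix $C>0$. Among the odd coprime pairs $3\leq p<q\leq x$, the proportion satisfying $g_T(T(p,q))\geq w(p,q)+C$ tends to $1$ as $x\to\infty$.
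\end{enumerate}
\end{corollary}

\begin{table}[htb]
\centering
\begin{tabular}{|c||l|c|c|c|c|}
\hline
$(p,q)$ & multiplicities & $J(p,q)$ & $w(p,q)$ & Theorem~\ref{th:main} & $(r_0,n)$\\
\hline\hline
$(3,5)$ & $3,2,1,1$ & $1$ & $1$ & $1$ & $(16,2)$\\ \hline
$(5,7)$ & $5,2,2,1,1$ & $2$ & $4$ & $5$ & $(34,3)$\\ \hline
$(5,9)$ & $5,4,1,1,1,1$ & $1$ & $6$ & $6$ & $(46,3)$\\ \hline
$(5,17)$ & $5,5,5,2,2,1,1$ & $2$ & $12$ & $13$ & $(84,4)$\\ \hline
$(7,9)$ & $7,2,2,2,1,1$ & $3$ & $9$ & $10$ & $(64,4)$\\ \hline
$(9,11)$ & $9,2,2,2,2,1,1$ & $4$ & $16$ & $18$ & $(98,5)$\\ \hline
\end{tabular}
\medskip
\caption{Lower bounds for $g_T(T(p,q))$.}\label{tab:values}
\end{table}

The extra term comes from non-orientable surfaces. To a spanning surface $S\subset S^3$ of a knot we attach its boundary slope $r(S)$ and its first Betti number $b_1(S)$. Adding a small half-twisted band changes this pair by $(\pm2,1)$, so a surface with pair $(r,b)$ gives rise to surfaces realizing the whole \emph{wedge}
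\[
W(r,b)=\{(r+2i,\,b+j)\mid i,j\in\Z,\ |i|\leq j,\ i\equiv j \!\!\pmod 2\}.
\]
For a torus knot, two wedges account for all spanning surfaces. Let $n=n(p,q)$ be the number of pairs $(s,t)$ in the above subtractive algorithm with $s+t\not\equiv p+q\pmod 2$. Put $r_0=pq$ if $pq$ is even. If $pq$ is odd, let $r_0$ be the one of $pq\pm1$ that satisfies $r_0/2\equiv n\pmod 2$.

\begin{theorem}\label{th:geography}
Let $p,q\geq2$ be coprime. The set of pairs $(r(S),b_1(S))$, where $S$ ranges over the spanning surfaces of $T(p,q)$ in $S^3$, is
\[
W(r_0,n)\ \cup\ W\big(0,(p-1)(q-1)\big).
\]
\end{theorem}

Spanning surfaces of torus knots have been studied before. Teragaito \cite{Teragaito} computed the least first Betti number of a non-orientable one by cutting along the cabling annulus and using the work of Bredon and Wood \cite{BW}. We use the same decomposition; see also Frohman \cite{Frohman} for one-sided surfaces in Seifert fibered spaces. Jabuka and Van Cott \cite{JV} showed that this minimum can be arbitrarily larger than its analogue in the $4$-ball. The problem of finding all pairs $(r,b_1)$ was posed in the $4$-ball by Allen \cite{Allen}. Knihs, Patel, Sabloff and Rugg \cite{KPSR} consider it in $S^3$, where they exhibit two wedges for $T(4,3)$ and leave open whether there are further pairs. Theorem~\ref{th:geography} settles this for all torus knots. Control of every slope is essential for us, since the state surfaces of an arbitrary diagram may have any slope.

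Under connected sums, the gap between the Turaev genus and the knot Floer bound grows linearly.

\begin{proposition}\label{prop:sums}
The connected sum of $k$ copies of $T(5,7)$ has Turaev genus $5k$ and knot Floer width $4k+1$.
\end{proposition}

The proof of Theorem~\ref{th:main} treats the two extreme states of a diagram differently. The all-$A$ state is controlled by $\tau$, through an inequality of Dasbach and Lowrance \cite{DL}. The all-$B$ state is controlled by regarding its state surface as a spanning surface in $S^3$ and applying Theorem~\ref{th:geography}. Comparing two spanning surfaces is the idea behind the characterizations of alternating knots by Greene \cite{Greene} and Howie \cite{Howie}, and behind the spanning surface defect \cite{Ito,KPSR}. For our purposes that comparison alone is too weak (Example~\ref{ex:57}), and it is the combination with $\tau$ that goes beyond $w(p,q)$.

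The Turaev genus is unchanged by mirroring, so our bounds also hold for negative torus knots. They apply to the dealternating number too, since it is at least the Turaev genus \cite{AK}. We do not determine $g_T(T(p,q))$ in general. In particular, when $pq$ is even our method recovers the bound $w(p,q)$ and nothing more (Remark~\ref{rem:even}).

Section~\ref{sec:turaev} relates the Turaev genus to spanning surfaces. Section~\ref{sec:farey} collects the facts we need on the Euclidean algorithm and the Farey tessellation, and Section~\ref{sec:solid} applies the latter to surfaces in a solid torus. Theorem~\ref{th:geography} is proved in Section~\ref{sec:geography}. In Section~\ref{sec:final} we deduce Theorem~\ref{th:main}, Corollary~\ref{cor:main} and Proposition~\ref{prop:sums}.

\section{Turaev genus and spanning surfaces}\label{sec:turaev}

\subsection{Turaev genus}
Let $D$ be a diagram of a knot $K$ with $c$ crossings, of which $c_+$ are positive and $c_-$ are negative. The $A$-smoothing of a crossing is the oriented one if the crossing is positive, and the unoriented one if it is negative. The $B$-smoothing is the other one. Write $s_A$ and $s_B$ for the numbers of circles in the all-$A$ and all-$B$ states. The genus of the Turaev surface of $D$ is
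\[
g_T(D)=\tfrac12\,(2+c-s_A-s_B),
\]
and $g_T(K)$ is the minimum of $g_T(D)$ over all diagrams of $K$.

We use two facts about the Ozsv\'ath--Szab\'o invariant $\tau$. First, $\tau$ is additive and $\tau(T(p,q))=(p-1)(q-1)/2$ for $p,q>0$ \cite{OS}. Second, by Dasbach and Lowrance \cite{DL}, every diagram of $K$ satisfies
\begin{equation}\label{eq:DL}
2\tau(K)\leq 1+c_+-s_A .
\end{equation}

\subsection{Spanning surfaces}
A \emph{spanning surface} of $K$ is a compact connected surface $S\subset S^3$, orientable or not, with $\partial S=K$. Its \emph{slope} $r(S)$ is the linking number of $K$ with a parallel copy of $K$ lying in $S$. The slope is always even. We also regard $S$ as properly embedded in the exterior of $K$.

Gordon and Litherland \cite{GL} define a nondegenerate symmetric form $\mathcal G_S$ on $H_1(S;\mathbb Q)$ and show that $\sigma(K)=\operatorname{sign}(\mathcal G_S)-r(S)/2$. Since $\sigma(K)$ is even, it follows that
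\begin{equation}\label{eq:parity}
r(S)/2\equiv b_1(S)\pmod 2 .
\end{equation}
It also follows that $r(S)/2-b_1(S)\leq-\sigma(K)$, so the next definition makes sense.

\begin{definition}
For a spanning surface $S$ of $K$ put $d(S)=r(S)/2-b_1(S)$. We write $d(K)$ for the maximum of $d(S)$ over all spanning surfaces of $K$.
\end{definition}

Up to normalization, $d(K)$ is one of the two one-sided invariants into which the spanning surface defect is refined in \cite{KPSR}.

\begin{proposition}\label{prop:bound}
Every knot $K$ satisfies $g_T(K)\geq \tau(K)-d(K)/2$.
\end{proposition}

\begin{proof}
Given a diagram $D$ of $K$, cap off the circles of its all-$B$ state with disjoint discs and join them by a half-twisted band at each crossing. This produces a spanning surface $S_B$ with $b_1(S_B)=1+c-s_B$. A crossing contributes $0$ to the slope if its smoothing is the oriented one, and twice its sign otherwise. Hence $r(S_B)=2c_+$ and $d(S_B)=s_B-c_--1$. By \eqref{eq:DL},
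\[
2g_T(D)=(1+c_+-s_A)-(s_B-c_--1)\geq 2\tau(K)-d(K). \qedhere
\]
\end{proof}

\begin{remark}\label{rem:parity}
Let $S$ and $S'$ be spanning surfaces of the same knot. By \eqref{eq:parity}, the integer
\[
b_1(S)-b_1(S')-\tfrac12|r(S)-r(S')|
\]
is even. Thus the pair of $S$ lies in the wedge of $S'$ as soon as this integer is at least $-1$.
\end{remark}

\section{The Euclidean algorithm and the Farey tessellation}\label{sec:farey}

From now on $p,q\geq2$ are coprime, and $\kappa=(p,q)\in\Z^2$. If $pq$ is even, we assume that $p$ is the even parameter. Put $\mu_1=(0,1)$ and $\mu_2=(1,0)$. Congruences between vectors are taken modulo $2$.

\subsection{Weights and multiplicities}
Set $(s_0,t_0)=(p,q)$ and $(u_0,v_0)=(\mu_2,\mu_1)$. As long as $(s_j,t_j)\neq(1,1)$, define
\[
(s_{j+1},t_{j+1};\,u_{j+1},v_{j+1})=
\begin{cases}
(s_j-t_j,\ t_j;\ u_j,\ u_j+v_j) & \text{if } s_j>t_j,\\
(s_j,\ t_j-s_j;\ u_j+v_j,\ v_j) & \text{if } s_j<t_j.
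\end{cases}
\]
The process stops at $(s_L,t_L)=(1,1)$. For every $j$, the vectors $u_j,v_j$ form a basis of $\Z^2$ and $\kappa=s_ju_j+t_jv_j$. The multiplicities are $m_j=\min(s_j,t_j)$. We call $\omega_j=s_j+t_j$ the \emph{weights}. Thus $n$ is the number of odd weights if $pq$ is odd, and the number of even weights if $p$ is even.

\begin{lemma}\label{lem:weights}
The following statements hold.
\begin{enumerate}
\item[(a)] $p+q=\omega_0>\omega_1>\dots>\omega_L=2$.
\item[(b)] Every weight greater than $p$ is congruent to $q$ modulo $p$, and every weight greater than $q$ is congruent to $p$ modulo $q$.
\item[(c)] $\sum_j m_j=p+q-1$ and $\sum_j m_j^2=pq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<L$ we have $\omega_{j+1}=\omega_j-m_j$ and $s_{j+1}t_{j+1}=s_jt_j-m_j^2$, which gives (a) and (c). While $s_j=p$, we have $t_j\equiv q\pmod p$. The first step that changes $s_j$ produces the weight $p$, and all later weights are smaller. This proves the first half of (b), and the second half is symmetric.
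\end{proof}

\subsection{Farey edges}
The vertices of the Farey tessellation of the hyperbolic plane are the primitive vectors of $\Z^2$ up to sign. Two of them span an edge when their determinant is $\pm1$. The three vertices of a triangle represent the three nonzero classes modulo $2$.

\begin{definition}
Let $i\in\{1,2\}$. A Farey edge has \emph{type $i$} if neither of its endpoints is congruent to $\mu_i$. For a primitive vector $\gamma\equiv\mu_i$, let $N_i(\gamma)$ be the number of edges of type $i$ that separate $\gamma$ from $\mu_i$.
\end{definition}

Consider the edges $e_j=\{u_j,v_j\}$. The triangles $\{u_j,v_j,u_j+v_j\}$, for $0\leq j\leq L$, form an ideal polygon $\Pi$. It has $e_0=\{\mu_2,\mu_1\}$ as a side, $e_1,\dots,e_L$ as diagonals, and $\kappa=u_L+v_L$ as a vertex. Each $e_j$ has $\kappa$ strictly on one side, while each of $\mu_1,\mu_2$ is an endpoint of $e_j$ or lies on the other side.

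The edge $e_j$ has an endpoint congruent to $\kappa$ exactly when one of $s_j,t_j$ is even, that is, when $\omega_j$ is odd. We make two observations.
\begin{enumerate}
\item[(O1)] If $pq$ is odd, then an edge $e_j$ of odd weight has exactly one of the types $1$ and $2$, and an edge $e_j$ of even weight has neither.
\item[(O2)] If $p$ is even, then $\kappa\equiv\mu_1$, and $e_j$ has type $1$ exactly when its weight is even.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $\gamma\equiv\mu_i$ be primitive. Then $N_i(\gamma)$ is at least the number of edges $e_j$ of type $i$ with $\omega_j>|\det(\gamma,\kappa)|$.
\end{lemma}

\begin{proof}
Let $e_j$ have type $i$, so that neither $\gamma$ nor $\mu_i$ is an endpoint of $e_j$. If $e_j$ does not separate them, then $\gamma$ lies on the side opposite to $\kappa$. Hence $\gamma=\pm(xu_j-yv_j)$ with $x,y\geq1$, and $|\det(\gamma,\kappa)|=xt_j+ys_j\geq\omega_j$.
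\end{proof}

\begin{lemma}\label{lem:exact}
If $p$ is even, then $N_1(\kappa)=n$. If $pq$ is odd, then $e_L=\{\alpha_1,\alpha_2\}$ with $\alpha_i\equiv\mu_i$, and $N_1(\alpha_1)+N_2(\alpha_2)=n$.
\end{lemma}

\begin{proof}
A Farey edge separating two vertices of $\Pi$ is a diagonal of $\Pi$. Each of $\kappa,u_L,v_L$ is an endpoint of $e_j$ or lies on the same side of $e_j$ as $\kappa$. So if one of these three vectors is congruent to $\mu_i$, then the edges of type $i$ separating it from $\mu_i$ are precisely the $e_j$ of type $i$. When $pq$ is odd, $u_L+v_L\equiv(1,1)$ shows that $u_L,v_L$ are congruent to $\mu_1,\mu_2$ in some order. Now apply (O1) and (O2).
\end{proof}

\section{Surfaces in a solid torus}\label{sec:solid}

Write $S^3=V_1\cup_{\T}V_2$ as a union of two solid tori. Identify $H_1(\T)$ with $\Z^2$ so that $\mu_i$ is the meridian of $V_i$ and a curve of class $\kappa$ is the positive torus knot $T(p,q)$.

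The next proposition is the theorem of Bredon and Wood \cite{BW}, stated in terms of Farey edges; see also \cite{Rubinstein}. We include the short proof.

\begin{proposition}\label{prop:BW}
Let $\gamma$ be an essential simple closed curve on $\partial V_i$. If $\gamma$ bounds a connected surface $G$ properly embedded in $V_i$, then $\gamma\equiv\mu_i$ and $b_1(G)\geq N_i(\gamma)$. Conversely, every such curve $\gamma\equiv\mu_i$ bounds a connected surface with $b_1=N_i(\gamma)$.
\end{proposition}

\begin{proof}
The congruence holds because $\gamma$ vanishes in $H_1(V_i;\Z/2)$. We prove the inequality by induction on $b_1(G)$. It is trivial if $\gamma=\pm\mu_i$, which includes the case where $G$ is a disc.

Otherwise, choose a meridian disc transverse to $G$ whose boundary meets $\gamma$ minimally. Remove the circles of intersection by surgering $G$ along innermost discs and discarding closed components. This does not increase $b_1(G)$. An outermost arc of intersection then gives a boundary compression of $G$. All intersections of $\gamma$ with the meridian have the same sign, so the compression takes place along an arc of $\partial V_i$ joining the two sides of $\gamma$. The resulting surface $G'$ is therefore bounded by a single curve $\gamma'\equiv\gamma$ with $|\det(\gamma,\gamma')|=2$, and $b_1(G')=b_1(G)-1$. The only Farey edge separating $\gamma$ from $\gamma'$ is $\{(\gamma+\gamma')/2,(\gamma-\gamma')/2\}$. Hence
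\[
N_i(\gamma)\leq N_i(\gamma')+1\leq b_1(G')+1= b_1(G).
\]

For the converse, follow the geodesic from $\mu_i$ to $\gamma$. Each triangle it crosses has exactly one vertex congruent to $\mu_i$. This vertex changes precisely when we cross an edge of type $i$, and the old and new vertices have determinant $\pm2$. Starting from a meridian disc, we realize each change by attaching one band in a collar of $\partial V_i$, reversing the boundary compression above.
\end{proof}

We need a version for surfaces with several boundary components.

\begin{lemma}\label{lem:several}
Let $G$ be a compact surface properly embedded in $V_i$, without closed components. Suppose that $\partial G$ consists of $k\geq1$ essential curves, parallel to the primitive class $\gamma$, and put $\nu(G)=1-\chi(G)$.
\begin{enumerate}
\item[(a)] If $\gamma=\pm\mu_i$, then $\nu(G)\geq 1-k$.
\item[(b)] If $\gamma\neq\pm\mu_i$, then $\nu(G)\geq1$.
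\item[(c)] If $\gamma\neq\pm\mu_i$ and $k$ is odd, then $\gamma\equiv\mu_i$ and $\nu(G)\geq N_i(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $G$ has at most $k$ components, which gives (a). If $\gamma\neq\pm\mu_i$, then no component is a disc, which gives (b). For (c), add a collar to $V_i$. In it, join $k-1$ of the boundary curves in adjacent pairs by annuli, and extend the remaining curve to the new boundary. The Euler characteristic is unchanged, and every component still has $\chi\leq0$. Apply Proposition~\ref{prop:BW} to the component with boundary.
\end{proof}

\section{The spanning surfaces of a torus knot}\label{sec:geography}

This section is devoted to the classification announced in the introduction.

\begin{mythm}{\ref{th:geography}}
Let $p,q\geq2$ be coprime. The set of pairs $(r(S),b_1(S))$, where $S$ ranges over the spanning surfaces of $T(p,q)$ in $S^3$, is $W(r_0,n)\cup W\big(0,(p-1)(q-1)\big)$.
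\end{mythm}

Let $K\subset\T$ be a curve of class $\kappa$, let $X$ be its exterior, and let $A=\T\cap X$ be the cabling annulus. The components of $\partial A$ have slope $pq$. The annulus $A$ cuts $X$ into two solid tori $X_i=X\cap V_i$, with $\partial X_i=A\cup A_i$ and $\partial X=A_1\cup A_2$. We identify $X_i$ with $V_i$ by flattening $A_i$ onto the annular neighborhood of $K$ in $\T$.

\subsection{Strategy for the proof of Theorem~\ref{th:geography}}\label{subsec:strategy}

We first check that both wedges are realized. It suffices to realize their vertices.

The vertex $(0,(p-1)(q-1))$ is realized by the standard Seifert surface, which consists of $q$ meridian discs of $X_1$ and $p$ meridian discs of $X_2$, glued along $pq$ arcs of $A$.

If $p$ is even, then by Proposition~\ref{prop:BW} and Lemma~\ref{lem:exact} the knot $K$ bounds a surface in $V_1$ with $b_1=n$. Its slope is $pq=r_0$.

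If $pq$ is odd, the same results give surfaces in $X_1$ and $X_2$, bounded by $\alpha_1$ and $\alpha_2$, whose first Betti numbers add up to $n$. Each $\alpha_i$ meets $\kappa$ once, so we may arrange that both curves meet $A$ in the same spanning arc. The union of the two surfaces has $b_1=n$. Its boundary is a single curve that meets each component of $\partial A$ once and is homologous to $\alpha_1+\alpha_2=\kappa$ in the neighborhood of $K$. So it is a spanning surface of slope $pq\pm1$, and this slope is $r_0$ by \eqref{eq:parity}.

It remains to show that the pair of an arbitrary spanning surface $S$ lies in one of the two wedges. Put
\[
h=|r(S)-pq|.
\]
Isotope $S$ so that it is transverse to $A$ and $\partial S$ meets each component of $\partial A$ in exactly $h$ points. We simplify $S\cap A$ by two moves.

\begin{itemize}
\item If $S\cap A$ contains a circle that is inessential in $A$, surger $S$ along an innermost disc and discard any closed component. This keeps $r$ and does not increase $b_1$.
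\item If there is no such circle but $S\cap A$ contains an inessential arc, boundary-compress $S$ along an outermost disc of $A$. The compression takes place along an arc of $\partial A$ joining two consecutive points of $\partial S$, and it reverses one meridional turn of $\partial S$. The result is a spanning surface for which $h$ has dropped by $2$ and $b_1$ has dropped by $1$.
\end{itemize}

In both cases the old pair lies in the wedge of the new one, and a wedge contains the wedge of each of its points. We may therefore assume that neither move applies. Then $S\cap A$ consists of $h$ spanning arcs if $h>0$, and of essential circles if $h=0$. Put $G_i=S\cap X_i$. These surfaces have no closed components.

\medskip
\noindent\textbf{The case $h=0$.}
Since $r(S)$ is even, $p$ is even and $q$ is odd. All curves of $\partial G_1$ and $\partial G_2$ are parallel to $\kappa$, and their total number is odd. As $\kappa$ is nonzero in $H_1(V_2;\Z/2)$, the surface $G_2$ has an even number of boundary curves, so $G_1$ has an odd number. Lemmas~\ref{lem:several} and \ref{lem:exact} give $\chi(G_2)\leq0$ and $\chi(G_1)\leq1-n$. Hence $b_1(S)\geq n$, and the pair of $S$ lies in $W(r_0,n)$.

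\medskip
\noindent\textbf{The case $h>0$.}
Orient $\partial S$ parallel to $K$. Its $h$ arcs in $A_1$ all cross that annulus in the same direction, and so do its $h$ arcs in $A_2$. These orientations extend to $\partial G_1$ and $\partial G_2$, and the two extensions are opposite along each arc of $S\cap A$. Thus $\partial G_i$ is a family of parallel, coherently oriented, essential curves. Their total classes $\gamma_1,\gamma_2\in\Z^2$ satisfy
\begin{equation}\label{eq:classes}
\gamma_1+\gamma_2=\kappa,\qquad |\det(\gamma_i,\kappa)|=h .
\end{equation}
The number $r(S)-pq$ counts, with sign, how many times $\partial S$ crosses $A_1$. So it equals $\det(\gamma_1,\kappa)$ up to a sign that does not depend on $S$.

Since $\gamma_i$ vanishes in $H_1(V_i;\Z/2)$, the first coordinate of $\gamma_1$ and the second coordinate of $\gamma_2$ are even. By \eqref{eq:classes},
\begin{equation}\label{eq:mod2}
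\gamma_1\equiv(0,q),\qquad \gamma_2\equiv(p,0).
\end{equation}
Write $\nu_i=\nu(G_i)$. From $\chi(S)=\chi(G_1)+\chi(G_2)-h$ we obtain
\begin{equation}\label{eq:betti}
b_1(S)=h-1+\nu_1+\nu_2 .
\end{equation}

Call $\gamma_i$ \emph{meridional} if it is a multiple of $\mu_i$. If both classes are meridional, then $\gamma_1=(0,q)$ and $\gamma_2=(p,0)$, as for the standard Seifert surface. In that case $r(S)=0$ and $h=pq$. Lemma~\ref{lem:several}(a) and \eqref{eq:betti} give $b_1(S)\geq(p-1)(q-1)$, so the pair of $S$ lies in the second wedge.

Suppose from now on that at most one of the two classes is meridional. We will prove that
\begin{equation}\label{eq:goal}
\nu_1+\nu_2\geq n-\lfloor h/2\rfloor .
\end{equation}
This is enough. Note that $h\equiv pq\pmod 2$.
\begin{itemize}
\item If $pq$ is odd, then \eqref{eq:betti} and \eqref{eq:goal} give $b_1(S)-n\geq(h-1)/2$, while $|r(S)-r_0|\leq h+1$.
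\item If $pq$ is even, they give $b_1(S)-n\geq h/2-1$, while $|r(S)-r_0|=h$.
\end{itemize}
In both cases Remark~\ref{rem:parity} places the pair of $S$ in $W(r_0,n)$.

To prove \eqref{eq:goal}, let $M$ be the number of weights $\omega_j\leq h$ with $\omega_j\not\equiv p+q\pmod2$. The weights are distinct and at least $2$, so
\begin{equation}\label{eq:M}
M\leq\lfloor h/2\rfloor .
\end{equation}
Write $\gamma_i=k_i\gamma_i'$ with $\gamma_i'$ primitive and $k_i\geq1$. Then $G_i$ has $k_i$ boundary curves, and $|\det(\gamma_i',\kappa)|\leq h$.

\subsection{Torus knots with $pq$ odd}

\begin{proof}[Proof of \eqref{eq:goal} for $pq$ odd]
By \eqref{eq:mod2}, both $k_i$ are odd and $\gamma_i'\equiv\mu_i$. Lemma~\ref{lem:count} and (O1) give
\begin{equation}\label{eq:oddcount}
N_1(\gamma_1')+N_2(\gamma_2')\geq n-M .
\end{equation}
If neither class is meridional, then \eqref{eq:goal} follows from Lemma~\ref{lem:several}(c), \eqref{eq:oddcount} and \eqref{eq:M}.

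Otherwise, by symmetry, we may assume that $\gamma_1$ is meridional and $\gamma_2$ is not. Put $k=k_1$, so that $h=pk$. We have $N_1(\gamma_1')=0$ and $\nu_1\geq1-k$, and hence
\[
\nu_1+\nu_2\geq n-M-(k-1).
\]
There are at most $(p-1)/2$ odd weights not exceeding $p$. By Lemma~\ref{lem:weights}(b), the odd weights greater than $p$ lie in a single class modulo $2p$, so at most $(k-1)/2$ of them belong to $(p,pk]$. Since $p\geq3$,
\[
M+(k-1)\leq\frac{p-1}{2}+\frac{3(k-1)}{2}\leq\frac{pk-1}{2}=\lfloor h/2\rfloor . \qedhere
\]
\end{proof}

\subsection{Torus knots with $pq$ even}

\begin{proof}[Proof of \eqref{eq:goal} for $p$ even]
By \eqref{eq:mod2}, $k_1$ is odd, $\gamma_1'\equiv\mu_1$ and $k_2$ is even. Lemma~\ref{lem:count} and (O2) give $N_1(\gamma_1')\geq n-M$. There are three subcases.

\textbf{Neither class is meridional.} By Lemma~\ref{lem:several}, $\nu_1\geq n-M$ and $\nu_2\geq1$. Now use \eqref{eq:M}.

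\textbf{Only $\gamma_1$ is meridional.} Here $h=pk_1$ and $\nu_1+\nu_2\geq2-k_1$. Lemma~\ref{lem:count}, applied to $\mu_1$, shows that every even weight is at most $p$. Therefore $n\leq p/2$, and
\[
n-\frac h2\leq\frac p2\,(1-k_1)\leq1-k_1\leq\nu_1+\nu_2 .
\]

\textbf{Only $\gamma_2$ is meridional.} Put $k=k_2$, so that $h=qk$ and $\nu_1+\nu_2\geq n-M-(k-1)$. There are at most $(q-1)/2$ even weights not exceeding $q$. By Lemma~\ref{lem:weights}(b), the even weights greater than $q$ lie in a single class modulo $2q$, so at most $k/2$ of them belong to $(q,qk]$. Since $q\geq3$,
\[
M+(k-1)\leq\frac{q-3}{2}+\frac{3k}{2}\leq\frac{qk}{2}=\frac h2 . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:geography}.

\begin{corollary}\label{cor:d}
For coprime $p,q\geq2$ we have $d(T(p,q))=r_0/2-n$.
\end{corollary}

\begin{proof}
The maximum of $r/2-b$ on a wedge is attained at its vertex. The value at the second vertex is negative. The value at the first one is not, because $n\leq(p+q)/2\leq(pq-1)/2\leq r_0/2$.
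\end{proof}

\section{The Turaev genus of torus knots}\label{sec:final}

We now combine Proposition~\ref{prop:bound} with Corollary~\ref{cor:d} and express the outcome in terms of multiplicities.

\begin{mythm}{\ref{th:main}}
Let $p,q\geq 3$ be odd coprime integers, and let $J(p,q)$ be the number of even terms in the multiplicity sequence of $(p,q)$. Then $g_T(T(p,q))\geq w(p,q)+\lfloor J(p,q)/2\rfloor$.
\end{mythm}

\begin{proof}
Write $J=J(p,q)$, and let $O$ be the number of odd multiplicities. The number $4\lfloor(m-1)^2/4\rfloor$ equals $m^2-2m$ if $m$ is even, and $m^2-2m+1$ if $m$ is odd. By Lemma~\ref{lem:weights}(c),
\begin{equation}\label{eq:w}
4\,w(p,q)=pq-2p-2q+2+O .
\end{equation}

Call a pair $(s_j,t_j)$ \emph{odd} if both entries are odd, and \emph{mixed} otherwise. Thus $n$ is the number of mixed pairs. An odd pair other than $(1,1)$ is followed by a mixed pair. A mixed pair is followed by a mixed pair if its smaller entry is even, and by an odd pair if its smaller entry is odd.

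The sequence starts and ends with an odd pair. Hence, if there are $B+1$ odd pairs, then there are exactly $B$ mixed pairs whose smaller entry is odd. This gives
\[
O=2B+1,\qquad n=B+J .
\]
By Corollary~\ref{cor:d}, $d(T(p,q))\leq(pq+1)/2-n$. Proposition~\ref{prop:bound} and \eqref{eq:w} now yield
\begin{align*}
g_T(T(p,q))&\geq\frac{(p-1)(q-1)}{2}-\frac{pq+1}{4}+\frac n2\\
&=w(p,q)+\frac{2n-O-1}{4}=w(p,q)+\frac{J-1}{2}.
\end{align*}
The result follows because $g_T$ and $w$ are integers.
\end{proof}

\begin{example}\label{ex:57}
For $T(5,7)$ the algorithm produces $(5,7),(5,2),(3,2),(1,2),(1,1)$, so $n=3$ and $r_0=34$. The two wedges are $W(34,3)$ and $W(0,24)$, and $d(T(5,7))=14$. Since $\tau=12$, we obtain $g_T(T(5,7))\geq5$.

Neither dimension suffices on its own. The $4$-dimensional inequality $d(S)\leq-2\Upsilon(1)$ of \cite{OSS} gives only $d\leq16$, and hence $g_T\geq4$. On the other hand, the minimum of $r/2+b_1$ over all spanning surfaces is $20$. Using this for the all-$A$ state surface, in place of \eqref{eq:DL}, gives only $g_T\geq(20-14)/2=3$.
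\end{example}

\begin{remark}\label{rem:even}
If $pq$ is even, the sequence starts with a mixed pair and $n$ is the number of odd pairs. The same count gives $O=2n$. Then \eqref{eq:w} and Corollary~\ref{cor:d} show that $\tau-d/2$ is exactly $w(p,q)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The multiplicity sequence of $(5,10k+7)$ consists of $2k+1$ fives followed by $2,2,1,1$. Thus $w=8k+4$ and $J=2$, and Theorem~\ref{th:main} gives $g_T\geq8k+5$. By \cite[Theorem 1.1]{JLPZ}, $g_T(T(5,5\ell+2))\leq4\ell+1$ for every $\ell\geq0$. Taking $\ell=2k+1$ gives the opposite inequality.

(ii) The multiplicity sequence of $(p,p+2)$ consists of $p$, followed by $(p-1)/2$ twos and then $1,1$. Hence
\[
g_T(T(p,p+2))\geq\left\lfloor\frac{(p-1)^2}{4}\right\rfloor+\left\lfloor\frac{p-1}{4}\right\rfloor ,
\]
whereas $T(p,2)$ is alternating and has Turaev genus $0$.

(iii) We may assume that $C$ is an integer. Put $\rho_0=q$ and $\rho_1=p$, and write $\rho_{i-1}=a_i\rho_i+\rho_{i+1}$ for the successive divisions with remainder. The $a_i$ are the partial quotients of $p/q$, and each positive $\rho_i$ with $i\geq1$ occurs as a multiplicity. If $a_i$ is odd, then one of $\rho_{i-1},\rho_i,\rho_{i+1}$ is even. Since $\rho_0$ is odd, it follows that $J(p,q)\geq2C$ whenever at least $6C$ partial quotients other than the last one are odd.

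Almost every real number has infinitely many odd partial quotients. So, given $\varepsilon>0$, there is a finite union of open intervals in $(0,1)$, of total length greater than $1-\varepsilon$, all of whose rational points satisfy this condition. The fractions $p/q$ with $p<q\leq x$ odd and coprime become equidistributed in $(0,1)$ as $x\to\infty$. The statement now follows from Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
We first check that $d(K_1\#K_2)\leq d(K_1)+d(K_2)$; compare the connected sum formula of \cite{KPSR}. A spanning surface $S$ of $K_1\#K_2$, transverse to a decomposing sphere, meets it in one arc and some circles. Each circle bounds a disc in the sphere disjoint from the arc. Surgering along innermost discs and discarding closed components removes the circles without decreasing $d(S)$. The resulting surface is a boundary connected sum of spanning surfaces of $K_1$ and $K_2$, and both $r$ and $b_1$ add under this operation.

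Let $K$ be the connected sum of $k$ copies of $T(5,7)$. By Example~\ref{ex:57}, $d(K)\leq14k$ and $\tau(K)=12k$, so Proposition~\ref{prop:bound} gives $g_T(K)\geq5k$. The genus $g_T(D)$ is additive under connected sum of diagrams, so equality follows from Corollary~\ref{cor:main}(i). Finally, $T(5,7)$ has knot Floer width $5$ by \cite[Theorem 1.3]{JLPZ}, and the K\"unneth formula shows that $K$ has width $4k+1$.
\end{proof}

\end{document}
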